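\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=24mm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\EP}{\mathcal{E}_{\mathrm{Per}}}
\newcommand{\GP}{\mathcal{G}_{\mathrm{Per}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\gen}{gen}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Bifurcation for the 1-Laplace operator\\ without symmetry or growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every variational eigenvalue of the $1$-Laplace operator is shown to be a bifurcation value for perturbations $f(x,u)$, $g(x,u)$ that tend to zero with $u$. No symmetry, sign or growth condition is needed. For general, possibly nonlocal, perturbations on $L^p$ the result holds exactly for $p\le\frac n{n-1}$. For odd $f$ and sufficiently smooth data we also obtain infinitely many eigensolutions of any prescribed norm in the whole subcritical range.
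\end{abstract}

\section{Introduction}

If a term of higher order is added to the eigenvalue problem of the $p$-Laplace operator, degree theory yields solutions that branch off from the first eigenvalue (cf.\ del Pino \& Man\'asevich \cite{DM91}). We study bifurcation for the $1$-Laplace operator, that is, for the formal problem
\begin{equation}\label{formal}
-\Div\frac{Du}{|Du|}+f(x,u)=\lambda\Big(\frac u{|u|}+g(x,u)\Big)\ \text{ on }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
Already for $f=g=0$ its weak formulation admits many spurious solutions (cf.\ Kawohl \& Schuricht \cite{KS}, Milbers \& Schuricht \cite{MS13}). Eigenfunctions are therefore defined as critical points, in the sense of the weak slope, of the total variation $\cE_{TV}$ on the sphere $\Sigma=\{\|v\|_1=1\}$ of $L^1(\Omega)$. The values
\begin{equation}\label{lk}
\lambda_{k,1}=\inf\Big\{\sup_S\cE_{TV}\,;\ S\subseteq\Sigma\text{ compact, symmetric},\ \gen S\ge k\Big\}
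\end{equation}
form an unbounded sequence of eigenvalues (cf.\ Chang \cite{Ch}, Milbers \& Schuricht \cite{MS10}, Littig \& Schuricht \cite{LS14}).

The closest earlier work is Littig \& Schuricht \cite{LS}. They perturb either the energy or the constraint by an \emph{even} functional of growth $p$, the model being an odd $f$ with $|f(x,t)|\le c|t|^{p-1}$. They show that each $\lambda_{k,1}$ is a bifurcation value if $1<p\le1+\frac1n$. For the constraint they require $p<1+\frac1n$ and two sign conditions \cite[Thms.~3.6, 3.10]{LS}. For a perturbed energy they also obtain a sequence of eigensolutions of fixed norm, provided that the perturbation is subcritical and bounded below, or that $p\le1+\frac1n$ and the norm is small \cite[Thm.~3.5]{LS}. Evenness and the bound on $p$ are inherent in their minimax construction. For $f=-|u|^{p-2}u$ with $p>1+\frac1n$, for instance, all perturbed minimax values equal $-\infty$. Existence results with a critical power are due to Degiovanni \& Magrone \cite{DMa} for prescribed $\lambda$, and to Li \& Liu \cite{LL} for prescribed norm on $\R^n$.

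We prove the following.
\begin{itemize}
\item Bifurcation from every $\lambda_{k,1}$ occurs as soon as $f$ and $g$ tend to zero with $u$. They need not be odd, may have any sign and growth, and may be present together. The solutions are small in $L^\infty(\Omega)$, and we get a rate for the eigenvalues.
\item For abstract perturbations on $L^p(\Omega)$ the same holds for $p\le\frac n{n-1}$. It fails for every larger $p$, on every domain and for every $k$.
\item For odd $f$ and sufficiently smooth data there are infinitely many eigensolutions of every prescribed norm whenever $p<\frac n{n-1}$.
\end{itemize}

We work with points that no continuous energy decreasing deformation can move. This is a topological variant of the metric critical point theory of \cite{CDM,DMz,Ka}. Compactness comes from truncation of $BV$-functions, a device also used in \cite{DMa}. That critical values of even functionals can survive non-even perturbations goes back to Krasnosel'skii \cite[Ch.~VI]{Kr}; for nonsmooth functionals see Degiovanni \& Lancelotti \cite{DL} and Degiovanni \& R\u adulescu \cite{DR}. Our Lemma~\ref{sym} gives a quantitative version for each individual minimax value. The last result rests on the inner variations introduced for this problem in \cite{MS13}. We combine them with a monotonicity argument modelled on that for varifolds \cite[\S17]{Si} and obtain an analogue of H\"ormander's bound for eigenfunctions \cite{Ho}.

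Section~2 describes the setting and Section~3 contains the results. General tools are collected in Section~4, and the proofs follow in Section~5.

\medskip\noindent\textbf{Notation and Conventions:}
The set $\Omega\subseteq\R^n$ is open and bounded with Lipschitz boundary, and functions on $\Omega$ are extended by zero. We write $E(v)=\cE_{TV}(v)=|Dv|(\R^n)\in[0,\infty]$ and $1^*=\frac n{n-1}$, with $1^*=\infty$ for $n=1$. Thus $\|v\|_{1^*}\le C_{BV}E(v)$. For $r>0$ we put $T_rv=\max\{-r,\min\{v,r\}\}$ and $R_rv=v-T_rv$. The coarea formula and the inequalities of H\"older and Chebyshev give
\begin{equation}\label{coarea}
E(v)=E(T_rv)+E(R_rv),\qquad \|R_rv\|_1\le C_{BV}\big(\|v\|_1/r\big)^{1/n}E(R_rv).
\end{equation}
The genus $\gen S$ is the least $l$ for which there is an odd continuous map $S\to\R^l\setminus\{0\}$. The symbol $\partial$ denotes the convex subdifferential or Clarke's gradient, and $\Psi^0(v;\cdot)$ is Clarke's directional derivative \cite{Cl}.

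\section{Formulation of the problem}

For $\alpha>0$ we look for critical points of
\begin{equation}\label{P}
\cE(u)=\cE_{TV}(u)+\EP(u)\qquad\text{subject to}\qquad\cG(u)=\|u\|_1+\GP(u)=\alpha .
\end{equation}
Suppose that $\EP,\GP$ are continuous on $L^q(\Omega)$, and consider the epigraph
\[
\{(w,\mu)\in L^q(\Omega)\times\R\,;\ \cG(w)=\alpha,\ \cE(w)\le\mu\}.
\]
We call $\mu$ the \emph{height}. A \emph{$\sigma$-deformation at $u$}, where $\sigma>0$, is a continuous map $H$ from $U\times[0,\delta]$ into the epigraph such that $H_t$ moves each point by at most $t$ and lowers its height by at least $\sigma t$. Here $\delta>0$ and $U$ is a neighborhood of $(u,\cE(u))$ in the epigraph. The weak slope at $u$ vanishes exactly when no such deformation exists (cf.\ \cite{DMz}, \cite[Sect.~4.1]{LS}). In that case $u$ is called \emph{$L^q$-critical}.

For locally Lipschitz perturbations the Euler--Lagrange equation is
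\begin{equation}\label{EL}
-\Div z+u^*=\lambda(s+u^{**}),\qquad u^*\in\partial\EP(u),\quad u^{**}\in\partial\GP(u),
\end{equation}
where the function $s$ and the vector field $z$ satisfy
\[
|s|\le1,\quad su=|u|,\qquad\|z\|_\infty\le1,\quad E(u)=-\int_\Omega u\Div z\,dx .
\]

Let $\mathscr S$ be a family of nonempty compact symmetric subsets of $\Sigma$ that is stable under odd continuous maps into $\Sigma$. If
\[
\lambda_*=\inf_{S\in\mathscr S}\sup_SE
\]
is finite, we call it a \emph{variational eigenvalue}. This includes all $\lambda_{k,1}$, as well as the values defined by the cohomological index or by odd images of spheres.

A norm $\|v\|_Y=(\int_\Omega h|v|^m\,dx)^{1/m}$ with $1\le m<\infty$ and $\inf h>0$ is called \emph{admissible} if $\|v\|_Y\le E(v)$ for all $v$. Then $h\in L^1(\Omega)$. Hence the associated Lebesgue space $Y$ and all $L^q(\Omega)$, $q<\infty$, induce the same topology on bounded subsets of $L^\infty(\Omega)$. Our only hypothesis for bifurcation concerns small bounded functions:
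\begin{itemize}
\item[(H)] $\EP(0)=\GP(0)=0$, and there are an admissible norm and a nondecreasing $\omega:(0,r_0]\to(0,\infty)$ with $\omega(0+)=0$ such that
\[
|\EP(u)-\EP(v)|+|\GP(u)-\GP(v)|\le\omega(r)\|u-v\|_Y\quad\text{if }\|u\|_\infty,\|v\|_\infty\le r\le r_0 .
\]
\end{itemize}
It is satisfied in each of the following cases.
\begin{itemize}
\item[(A)] \emph{Abstract perturbations.} We have $1\le p\le1^*$, $p<\infty$. The functionals $\EP,\GP$ are locally Lipschitz on $L^p(\Omega)$ and vanish at $0$, and their generalized gradients at $v$ tend to $0$ in $L^{p'}(\Omega)$ as $\|v\|_p\to0$.
\item[(I)] \emph{Integral perturbations.} We have
\[
\EP(u)=\int_\Omega\int_0^{u(x)}f(x,t)\,dt\,dx,\qquad\GP(u)=\int_\Omega\int_0^{u(x)}g(x,t)\,dt\,dx
\]
with measurable $f,g$ such that $|f(x,t)|+|g(x,t)|\le o(1)\,h_0(x)$ as $t\to0$, uniformly in $x$. Here $h_0\ge0$ satisfies $\int h_0|v|\,dx\le CE(v)$ for all $v$.
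\end{itemize}
For (A) use a multiple of $\|\cdot\|_p$ and Lebourg's mean value theorem. For (I) use a multiple of $\int(1+h_0)|v|\,dx$. Any $h_0\in L^n(\Omega)$ is allowed, and so is $h_0=1/|x|$ if $n\ge2$. In particular, (I) covers all continuous $f,g$ on $\overline\Omega\times\R$ that vanish at $t=0$.

Without a growth condition the functionals need not be defined on any $L^q(\Omega)$, $q<\infty$. We therefore also use the \emph{cut-off problem at level $r$}, in which they are replaced by $\EP\circ T_r$ and $\GP\circ T_r$. These are Lipschitz on $Y$ and continuous on every $L^q(\Omega)$, and they agree with $\EP,\GP$ for $\|u\|_\infty\le r$.

\section{Main results}

\subsection{Bifurcation}

\begin{theo}[Bifurcation]\label{main}
Assume \textup{(H)} and let $\lambda_*$ be a variational eigenvalue. Then there are $C,\alpha_0>0$ and $r\in(C\alpha_0,r_0]$ such that for every $\alpha\in(0,\alpha_0]$ there is a pair $(\lambda_\alpha,u_\alpha)$ with $\cG(u_\alpha)=\alpha$ and the following properties.
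\begin{itemize}
\item[\textup{(a)}] For the cut-off problem at level $r$, the function $u_\alpha$ is $L^q$-critical for all $q\in[1,\infty)$, and $(\lambda_\alpha,u_\alpha)$ solves \eqref{EL} with gradients taken in $Y$.
\item[\textup{(b)}] We have $\|u_\alpha\|_\infty+\cE_{TV}(u_\alpha)\le C\alpha$ and
\[
|\lambda_\alpha-\lambda_*|+\Big|\frac{\cE(u_\alpha)}\alpha-\lambda_*\Big|\le C\,\omega(C\alpha).
\]
\item[\textup{(c)}] Every sequence $\alpha_j\to0$ has a subsequence along which $u_\alpha/\alpha$ converges in all $L^q(\Omega)$, $q<\infty$. The limit $v$ satisfies $\cE_{TV}(v)=\lambda_*$ and is a critical point of $\cE_{TV}$ on $\Sigma$ for the metric of $Y$.
\end{itemize}
\end{theo}

\begin{theo}[Removal of the cut-off]\label{uncut}
For small $\alpha_0$ the pairs in Theorem~\ref{main} can be chosen such that, in addition, the following holds.
\begin{itemize}
\item[\textup{(a)}] In case \textup{(A)}, $u_\alpha$ is $L^q$-critical for \eqref{P} itself for all $q\in[p,\infty)$, and \eqref{EL} holds.
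\item[\textup{(b)}] In case \textup{(I)}, $u^*(x)$ lies between the essential lower and upper limits of $f(x,t)$ as $t\to u_\alpha(x)$, and likewise for $u^{**}$ and $g$. If $f,g$ are continuous in $t$, then
\[
-\Div z+f(x,u_\alpha)=\lambda_\alpha\big(s+g(x,u_\alpha)\big).
\]
Moreover, $u_\alpha$ is $L^q$-critical for \eqref{P} itself for every $q\in(1,\infty)$ such that $|f|+|g|\le a(x)+c|t|^{q-1}$ with some $a\in L^{q'}(\Omega)$ and $c>0$.
\end{itemize}
\end{theo}

The range of exponents in (A) cannot be enlarged.

\begin{theo}[Optimality]\label{opt}
Let $n\ge2$ and $1^*<p<\infty$. There is an even, convex, nonnegative $\mathcal P\in C^1(L^p(\Omega))$ with $\mathcal P(v)\le C\|v\|_p^p$ and $\|\mathcal P'(v)\|_{p'}\le C\|v\|_p^{p-1}$ that has the following property. For $(\EP,\GP)=(\mathcal P,0)$ and for $(\EP,\GP)=(0,\mathcal P)$, equation \eqref{EL} has no solution $u\in BV(\Omega)\cap L^p(\Omega)$, $u\ne0$, for any $\lambda\in\R$.
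\end{theo}

\begin{rem}
(1) If $|f|+|g|\le c|t|^{p-1}$ with any $p>1$, we get $\lambda_\alpha=\lambda_*+O(\alpha^{p-1})$. This order is optimal. For $f=|t|^{p-2}t$ and $g=0$, testing \eqref{EL} with $u$ gives $\lambda\ge\lambda_{1,1}+(\alpha/|\Omega|)^{p-1}$.

(2) The case $q=1$ in Theorem~\ref{main} carries additional information, since $L^q$-critical points with $q>1$ need not be $L^1$-critical (cf.\ the question in \cite[Rem.~2.1]{LS}). Let $\Omega=(0,1)$ and $v=a\chi_{(0,1/2)}-b\chi_{(1/2,1)}$ with $a,b>0$, $a+b=2$, $a\ne b$. For $w\in\Sigma$ we have
\[
E(w)\ge4\int w\operatorname{sgn}v\,dx=4-8\int(w\operatorname{sgn}v)^-dx\ge E(v)-C\|w-v\|_q^q .
\]
So $v$ is $L^q$-critical for every $q>1$. It is not $L^1$-critical, because the inner variations in \eqref{inner} below have bounded speed in $L^1$ and $A(\xi)=4(b-a)\xi(\frac12)$.
\end{rem}

\subsection{Eigensolutions of prescribed norm}

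In Theorem~\ref{main} the threshold $\alpha_0$ depends on $\lambda_*$. The next result treats all large $k$ at once. It needs neither a lower bound on the perturbation nor smallness of $\alpha$.

\begin{theo}[Existence of a sequence of eigensolutions]\label{seq}
Let $\partial\Omega$ be of class $C^3$, let $1<p<1^*$, and consider integral perturbations with $g=0$. Let $f$ and $D_xf$ be continuous on $\overline\Omega\times\R$, let $f$ be odd in $t$, and assume
\[
|f(x,t)|+|D_xf(x,t)|\le c\,(1+|t|^{p-1}).
\]
For every $\alpha_1>0$ there is $k_0$ such that for all $k\ge k_0$ and $\alpha\in(0,\alpha_1]$ problem \eqref{P} has bounded $L^p$-critical points $\pm u_{k,\alpha}$ solving \eqref{EL} with an eigenvalue $\lambda_{k,\alpha}$. Moreover $\lambda_{k,\alpha}/\lambda_{k,1}\to1$ as $k\to\infty$, uniformly in $\alpha\in(0,\alpha_1]$.
\end{theo}

We leave open whether the smoothness assumptions in Theorem~\ref{seq} can be dropped, and whether Theorem~\ref{main} extends to eigenvalues that are not variational.

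\section{Preparation of the proofs}

\subsection{Descents and rigid points}

Let $X$ be a metric space with a continuous height function $\mu$, and put $X^c=\{\mu\le c\}$. A \emph{descent} is a continuous map $\eta:X\times[0,1]\to X$ with $\eta_0=\mathrm{id}$ such that, for all $x$ and $t$,
\[
\eta_t(x)=x\qquad\text{or}\qquad\mu(\eta_t(x))<\mu(x).
\]
The composition $\eta_t\circ\eta'_t$ of two descents is a descent. A point is \emph{rigid} if no descent moves it.

A \emph{local descent} at $x_0$ is a map $H$ with the same properties that is defined only on $U\times[0,\delta]$, where $U$ is an open neighborhood of $x_0$. It cannot move $x_0$ if $x_0$ is rigid. Indeed, take a continuous $\vartheta:X\to[0,1]$ with support in $U$ and $\vartheta(x_0)=1$. Then $H(x,t\delta\vartheta(x))$, extended by the identity, is a descent.

\begin{lem}\label{def}
Suppose that no rigid point has height in $[a,c]$ and that $\cT_1(X^c)$ is relatively compact for some descent $\cT$. Then there is a descent $\eta$ with $\eta_1(X^c)\subseteq X^a$. If $X$ has a free isometric involution $x\mapsto-x$ preserving $\mu$, and $\cT$ is odd, then $\eta$ can be chosen odd.
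\end{lem}

\begin{proof}
The set $N=\overline{\cT_1(X^c)}\cap\{\mu\ge a\}$ is compact and contains no rigid point. So there are finitely many descents such that each point of $N$ is moved by at least one of them at time $1$. Let $\zeta$ be their composition. If $\mu(\zeta_1(x))=\mu(x)$, then every factor fixes $x$. Hence $\mu\circ\zeta_1<\mu$ on $N$, and by compactness $\mu\circ\zeta_1\le\mu-\kappa$ on $N$ for some $\kappa>0$. Thus $\zeta_1\circ\cT_1$ maps $X^{c'}$ into $X^{\max\{a,c'-\kappa\}}$ for all $c'\le c$. A sufficiently high iterate of $\zeta_t\circ\cT_t$ is the required descent.

In the symmetric case, localize each descent as above to a ball $U$ with $\overline U\cap-\overline U=\emptyset$ and extend it oddly to $-U$, before selecting finitely many.
\end{proof}

\subsection{Symmetrization of deformations}

\begin{lem}\label{sym}
Let $Z$ be a metric space with a continuous involution $x\mapsto-x$ and an even height $\mu$. Let $\beta\ge0$, and let $\Gamma:Z^c\times[0,1]\to Z$ be continuous with
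\[
\Gamma_0\text{ odd},\qquad\mu\circ\Gamma_t\le\mu+\beta,\qquad\mu\circ\Gamma_1\le a .
\]
If $\gen S\le l$ and there is an odd continuous map $\phi_0:S\to Z^{c-(l-1)\beta}$, then there is an odd continuous map $S\to Z^{a+(l-1)\beta}$.
\end{lem}

\begin{proof}
Choose odd continuous functions $\psi_1,\dots,\psi_l$ on $S$ with $\max_i|\psi_i|\equiv1$. For $i=1,\dots,l$ define
\[
\phi_i(x)=\begin{cases}\Gamma_{\psi_i(x)}(\phi_{i-1}(x))&\text{if }\psi_i(x)\ge0,\\ -\Gamma_{-\psi_i(x)}(-\phi_{i-1}(x))&\text{if }\psi_i(x)\le0.\end{cases}
\]
Each step raises the height by at most $\beta$, so $\phi_{i-1}$ takes values in $Z^c$. The two formulas agree where $\psi_i=0$, because $\Gamma_0$ is odd. Thus $\phi_i$ is odd and continuous. For every $x$ there is an $i$ with $|\psi_i(x)|=1$, and then $\mu(\phi_i(x))\le a$. At most $l-1$ steps follow, so $\phi_l$ is the required map.
\end{proof}

\subsection{A multiplier rule}

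\begin{lem}\label{mult}
Let $P,G:Y\to\R$ be Lipschitz, let $F=E+P$ and $b\le\infty$, and let $(v,\mu_0)$ be a rigid point of
\[
X=\{(w,\mu)\in Y\times\R\,;\ G(w)=1,\ F(w)\le\mu<b\}.
\]
For some $\delta>0$ let $V=\{w\,;\ \|w-v\|_Y<\delta,\ F(w)<\mu_0+\delta\}$. Suppose that $\pi:V\to\{G=1\}$ is continuous and fixes $V\cap\{G=1\}$, and let $\Lambda\ge0$.
\begin{itemize}
\item[\textup{(i)}] If $F\circ\pi\le F+\Lambda|1-G|$ on $V$, then $\mu_0=F(v)$.
\item[\textup{(ii)}] If $F\circ\pi\le F+\Lambda(1-G)^+$ on $V$, there are $\lambda\in[0,\Lambda]$ and $\zeta\in\partial E(v)$ with $\zeta\in\lambda\partial G(v)-\partial P(v)$. Moreover $\langle\zeta,v\rangle=E(v)$ and $\zeta=-\Div z$ with $\|z\|_\infty\le1$.
\end{itemize}
\end{lem}

\begin{proof}
Put $\Psi=P+\Lambda|1-G|$ in case (i) and $\Psi=P+\Lambda(1-G)^+$ in case (ii). Fix $y\in BV(\Omega)$ and let $w_t=w+t(y-w)$. As $(w,\mu)\to(v,\mu_0)$ in $X$ and $t\downarrow0$, eventually $w_t\in V$. Using convexity of $E$ and $\Psi(w)=P(w)$, we get
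\begin{align*}
F(\pi w_t)&\le(1-t)(\mu-P(w))+tE(y)+\Psi(w_t)\\
&\le\mu+t\big[E(y)-\mu_0+P(v)+\Psi^0(v;y-v)\big]+o(t).
\end{align*}
If the bracket were negative, then $(\pi w_t,\mu-\sigma t)$ with small $\sigma>0$ would be a local descent moving $(v,\mu_0)$. Hence
\[
E(y)+\Psi^0(v;y-v)\ge\mu_0-P(v)\ge E(v)\qquad\text{for all }y .
\]
Taking $y=v$ gives (i). The convex sum rule gives some $\zeta\in\partial E(v)\cap(-\partial\Psi(v))$. In case (ii), Clarke's rules for sums and maxima \cite[Props.~2.3.3, 2.3.12]{Cl} yield $\lambda$. Since $E$ is a norm, $\langle\zeta,y\rangle\le E(y)$ for all $y$, with equality at $v$. Applying the Hahn--Banach theorem to $D\varphi\mapsto\langle\zeta,\varphi\rangle$, $\varphi\in C_c^\infty(\Omega)$, in $L^1(\Omega,\R^n)$ gives $z$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proofs of Theorems \ref{main} and \ref{uncut}}

We fix
\[
b=\lambda_*+1,\qquad B=4(b+1),\qquad\eps_0=\frac1{32B},\qquad L=2(C_{BV}/\eps_0)^n .
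\]
Let $l$ be the genus of the compact set $\{v\in\Sigma\,;\,E(v)\le b\}$, which is finite. Choose $r$ with $\omega(r)\le\eps_0$. For $2L\alpha<r$ put
\[
\eps=\omega(2L\alpha)\le\eps_0,\qquad d=4B^2\eps,
\]
and assume that $\alpha$ is so small that $2ld<1$. We rescale by setting
\[
P(w)=\tfrac1\alpha\EP(\alpha T_{2L}w),\quad Q(w)=\tfrac1\alpha\GP(\alpha T_{2L}w),\quad F=E+P,\quad G=\|\cdot\|_1+Q .
\]
By (H),
\begin{equation}\label{lip}
|P(w)-P(w')|+|Q(w)-Q(w')|\le\eps\|w-w'\|_Y\le\eps E(w-w').
\end{equation}
Let $X$ be as in Lemma~\ref{mult}. By \eqref{lip}, $F(w)<b$ implies $E(w)<b+1$. Therefore $|\|w\|_1-1|\le\frac1{128}$ on $X$. Finally let $W=\{w\ne0\,;\ E(w)\le B\|w\|_1\}$.

\begin{lem}\label{proj}
For $w\in W$ there is a unique $\tau(w)>0$ such that $\pi w:=\tau(w)w$ satisfies $G(\pi w)=1$. The map $\pi$ is continuous in $Y$, and
\[
|\tau(w)-1|\,\|w\|_1\le2|G(w)-1|,\qquad|F(\pi w)-F(w)|\le4B|G(w)-1| .
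\]
If $G(w)\ge1$, then $F(\pi w)\le F(w)$. On $\Sigma\cap W$ the function $\tau$ is $4\eps$-Lipschitz, $|\tau-1|\le2B\eps$, and $|F\circ\pi-E|\le d$.
\end{lem}

\begin{proof}
By \eqref{lip}, the difference quotients of $t\mapsto G(tw)$ on $[0,\infty)$ are at least $\frac12\|w\|_1$. Those of $t\mapsto F(tw)$ lie in $[0,2B\|w\|_1]$. This gives $\tau$ and the estimates on $W$. It also gives
\[
\tfrac12\|w'\|_1|\tau(w')-\tau(w)|\le|G(\tau(w)w')-G(\tau(w)w)|,
\]
which implies continuity. On $\Sigma\cap W$ we have $|P|+|G-1|\le B\eps$ and $\tau\le2$, and the right hand side is at most $2\eps\|w-w'\|_Y$.
\end{proof}

\begin{lem}\label{trunc}
Let $E(y)\le b+1$, $\frac12\le\|y\|_1\le2$, $\ell\ge L$ and $t\in[0,1]$. Then $y_t=y-tR_\ell y$ lies in $W$, $\|y_t\|_1\ge\frac14$, $|G(y_t)-G(y)|\le\frac1{64}$, and
\[
F(\pi y_t)\le F(y)+4B|G(y)-1|-\tfrac t2E(R_\ell y).
\]
\end{lem}

\begin{proof}
Put $e=E(R_\ell y)\le b+1$. By \eqref{coarea} we have $\|R_\ell y\|_1\le\eps_0e\le\frac1{128}$ and $E(y_t)\le E(y)-te$. Hence $\|y_t\|_1\ge\frac14$ and $y_t\in W$. By \eqref{lip},
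\[
F(y_t)\le F(y)-(1-\eps_0)te,\qquad|G(y_t)-G(y)|\le2\eps_0te .
\]
Now apply Lemma~\ref{proj} and note that $1-\eps_0-8B\eps_0\ge\frac12$.
\end{proof}

By these two lemmas,
\[
\cT_t(w,\mu)=\big(\pi(w-tR_Lw),\ \mu-\tfrac t2\|R_Lw\|_Y\big)
\]
is a descent of $X$, and $\cT_1$ maps $X$ into $X_0=\{(w,\mu)\in X\,;\ \|w\|_\infty\le2L\}$. For $c<b$ the set $X_0\cap X^c$ is compact. Indeed, $F$ is lower semicontinuous, and sets bounded in both $BV(\Omega)$ and $L^\infty(\Omega)$ are relatively compact in $Y$.

\begin{prop}\label{rigid}
There is a rigid point $(v,F(v))$ of $X$ with $\|v\|_\infty\le L$ and $|F(v)-\lambda_*|\le2ld$. Moreover, there are $\lambda\in[0,4B]$, $s\in\partial\|\cdot\|_1(v)$, $u^*\in\partial P(v)$, $u^{**}\in\partial Q(v)$ and $z$ with $\|z\|_\infty\le1$ such that
\begin{equation}\label{ELv}
\zeta:=-\Div z=\lambda(s+u^{**})-u^*\in\partial E(v).
\end{equation}
\end{prop}

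\begin{proof}
Suppose that no rigid point has height in $[\lambda_*-2ld,\lambda_*+2ld]$, and let $\eta$ be the descent from Lemma~\ref{def} for this interval. Let
\[
Z=\{(w,\mu)\in Y\times\R\,;\ w\in\Sigma,\ E(w)\le\mu\},
\]
with the involution $(w,\mu)\mapsto(-w,\mu)$. Put $c=\lambda_*+(2l-1)d$ and $a=\lambda_*-(2l-1)d$. By Lemma~\ref{proj} we have continuous maps
\[
j:Z^c\to X^{c+d},\ \ j(w,\mu)=(\pi w,\mu+d),\qquad i:X\to Z,\ \ i(w,\mu)=\Big(\frac w{\|w\|_1},\mu+d\Big).
\]
The homotopy $\Gamma_t=i\circ\eta_t\circ j$ starts at the odd map $(w,\mu)\mapsto(w,\mu+2d)$. It satisfies the assumptions of Lemma~\ref{sym} with $\beta=2d$.

Choose $S\in\mathscr S$ with $\sup_SE\le\lambda_*+d$. Then $\gen S\le l$. By Lemma~\ref{trunc} with $P=Q=0$, the formula
\[
\phi_0(w)=\big(T_Lw/\|T_Lw\|_1,\ \lambda_*+d\big)
\]
defines an odd map $S\to Z^{\lambda_*+d}$. It is continuous because $T_L:L^1(\Omega)\to Y$ is. Since $c-(l-1)\beta=\lambda_*+d$ and $a+(l-1)\beta=\lambda_*-d$, Lemma~\ref{sym} yields an odd continuous map $S\to Z^{\lambda_*-d}$. The image of its first component belongs to $\mathscr S$, which contradicts the definition of $\lambda_*$.

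So there is a rigid point $(v,\mu_0)$ with $|\mu_0-\lambda_*|\le2ld$. It is fixed by $\cT$, whence $\|v\|_\infty\le L$. For small $\delta$ the set $V$ of Lemma~\ref{mult} lies in $W$. By Lemma~\ref{proj}, both parts of Lemma~\ref{mult} apply with $\Lambda=4B$.
\end{proof}

The next lemma passes from rigidity to criticality in other metrics and for other extensions of the perturbations.

\begin{lem}\label{transfer}
Let $v$ be as in Proposition~\ref{rigid}, and let $\tilde P,\tilde Q$ satisfy $\tilde P\circ T_{2L}=P$ and $\tilde Q\circ T_{2L}=Q$.
\begin{itemize}
\item[\textup{(i)}] If $\tilde P,\tilde Q$ are Lipschitz near $v$ in $Y$, then $\partial P(v)\subseteq\partial\tilde P(v)$ and $\partial Q(v)\subseteq\partial\tilde Q(v)$.
\item[\textup{(ii)}] Let $\tilde P,\tilde Q$ be continuous on $L^q(\Omega)$, $1\le q<\infty$, and assume that, as $y\to v$ in $L^q(\Omega)$,
\begin{equation}\label{tail}
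|\tilde P(y)-P(y)|+|\tilde Q(y)-Q(y)|\le\eps_0E(R_{2L}y)+o(1)\|R_{2L}y\|_q .
\end{equation}
Then $v$ is $L^q$-critical for $E+\tilde P$ subject to $\|\cdot\|_1+\tilde Q=1$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\xi\in Y$. Since $\|v\|_\infty\le L$, we have, as $w\to v$ and $t\downarrow0$,
\[
\|T_{2L}(w+t\xi)-T_{2L}w-t\xi\|_Y\le t\,\|\xi\chi_{\{|w|+t|\xi|>2L\}}\|_Y=o(t).
\]
Thus $P^0(v;\xi)\le\tilde P^0(v;\xi)$, and likewise for $Q$.

(ii) Suppose that $H$ is a $\sigma$-deformation at $v$ for this problem. The set $X_0$ is contained in the corresponding epigraph and inherits from it the same topology as from $X$. For $(w,\mu)\in X_0$ near $(v,F(v))$ and small $t$, let $y$ be the first component of $H_t(w,\mu)$. Then
\[
E(y)+\tilde P(y)\le\mu-\sigma t,\qquad\|y\|_1+\tilde Q(y)=1,\qquad\|R_{2L}y\|_q\le\|y-w\|_q\le t,
\]
where the last estimate uses $|w|\le2L$. By continuity of $\tilde P$, the function $y$ satisfies the assumptions of Lemma~\ref{trunc}. That lemma and \eqref{tail} give
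\[
F(\pi T_{2L}y)\le\mu-\sigma t+(4B\eps_0-\tfrac12)E(R_{2L}y)+o(1)\,t\le\mu-\tfrac\sigma2t
\]
on a smaller neighborhood and time interval. So $\hat H_t(w,\mu)=(\pi T_{2L}y,\mu-\frac\sigma2t)$ is a continuous map into $X$ with $\hat H_0=\mathrm{id}$. Since $\cT_1:X\to X_0$ is continuous and fixes $(v,F(v))$, we may first run $\cT$ and then $\hat H$. This is a local descent of $X$ that moves $(v,F(v))$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $v,\lambda$ from Proposition~\ref{rigid} and put $u_\alpha=\alpha v$, $\lambda_\alpha=\lambda$. The functionals $\tilde P(y)=\frac1\alpha\EP(T_r(\alpha y))$ and $\tilde Q(y)=\frac1\alpha\GP(T_r(\alpha y))$ satisfy \eqref{tail} for every $q$, by (H) and $\omega(r)\le\eps_0$. Criticality and generalized gradients are preserved by the rescaling. So (a) follows from Lemma~\ref{transfer} and \eqref{ELv}.

Testing \eqref{ELv} with $v$ and using $G(v)=1$ gives
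\[
\lambda-F(v)=\lambda\big(Q(v)-\langle u^{**},v\rangle\big)+\langle u^*,v\rangle-P(v)=O(\eps).
\]
Together with Proposition~\ref{rigid} and $E(v)<b+1$ this proves (b).

For (c), let the index $j$ refer to $\alpha_j$. The $v_j$ are bounded in $BV(\Omega)$ and $L^\infty(\Omega)$. So a subsequence converges in $Y$ and in all $L^q(\Omega)$ to some $v\in\Sigma$. The $\zeta_j\in\partial E(v_j)$ are bounded in $Y^*$, so $E(v)\ge\limsup E(v_j)$. By lower semicontinuity, $E(v)=\lim E(v_j)=\lambda_*$.

Suppose that $H$ is a $\sigma$-deformation of $Z$ at $v$. We may assume that its values lie in $Z'=Z^{\lambda_*+1/2}$. For large $j$ consider the continuous maps $\Theta_j:Z'\to X_j$ and $\Xi_j:X_j\to Z$ given by
\[
\Theta_j(w,\mu)=\big(\pi_jw,\ \tau_j(w)\mu+P_j(\pi_jw)\big),\qquad\Xi_j(w,\mu)=\frac{(w,\ \mu-P_j(w))}{\|w\|_1}.
\]
We have $\Theta_j\circ\Xi_j=\mathrm{id}$ where defined, and $\Xi_j(v_j,F_j(v_j))\to(v,\lambda_*)$. By Lemma~\ref{proj}, the height of $\Theta_j(w,\mu)$ differs from $\mu$ by a function with Lipschitz constant $O(\eps_j)$. So for large $j$ the map $\Theta_j\circ H_t\circ\Xi_j$ is a local descent at the rigid point $(v_j,F_j(v_j))$ that lowers heights by at least $\sigma t/2$. This is impossible.
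\end{proof}

\begin{proof}[Proof of Theorem~\ref{uncut}]
We apply Lemma~\ref{transfer} to $\tilde P(y)=\frac1\alpha\EP(\alpha y)$ and $\tilde Q(y)=\frac1\alpha\GP(\alpha y)$.

In case (A), the Lipschitz constants of $\EP$ and $\GP$ for $\|\cdot\|_Y$ add up to at most $\eps_0$ on some ball around $0$ in $L^p(\Omega)$. For small $\alpha$ and $y$ near $v$, this ball contains $\alpha y$ and $\alpha T_{2L}y$. Hence \eqref{tail} holds for $q\ge p$, and (a) follows.

In case (I), the description of $u^*$ and $u^{**}$ follows from \cite[Thm.~2.7.5, Ex.~2.2.5]{Cl}: a generalized gradient of the cut-off integral functional lies almost everywhere in the generalized gradient of its integrand, which is the stated interval. Under the growth condition, the left hand side of \eqref{tail} is at most
\[
\big\|(a+c|\alpha y|^{q-1})\chi_{\{|y|>2L\}}\big\|_{q'}\,\|R_{2L}y\|_q .
\]
The first factor tends to $0$ as $y\to v$ in $L^q(\Omega)$, because $\|v\|_\infty\le L$.
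\end{proof}

\subsection{Proof of Theorem \ref{opt}}

\begin{proof}
Since $p'<n$, we can choose $\gamma\in(1,n/p')$. Let $x_1,x_2,\ldots\in\Omega$ be distinct. Let $\chi_1,\chi_2,\dots$ list the characteristic functions of all rational cubes, each infinitely often. The functions
\[
h_j(x)=\chi_j(x)+\tfrac1j|x-x_j|^{-\gamma}
\]
are bounded in $L^{p'}(\Omega)$. If $\langle h_j,v\rangle=0$ for all $j$, then $v$ has integral zero over every rational cube, so $v=0$. Hence $N(v)=(\sum_j2^{-j}\langle h_j,v\rangle^2)^{1/2}$ is a continuous norm on $L^p(\Omega)$ induced by a scalar product. The functional $\mathcal P=N^p$ is even, convex and $C^1$, it satisfies the stated bounds, and
\[
\mathcal P'(u)=pN(u)^{p-2}\sum_j2^{-j}\langle h_j,u\rangle h_j\qquad(u\ne0).
\]

Let $u\ne0$ solve \eqref{EL}. If $\GP=\mathcal P$, then $\lambda\ne0$ because $E(u)>0$. In both cases we therefore have
\[
\sum_j2^{-j}\langle h_j,u\rangle h_j=\Div\tilde z+\tilde s\qquad\text{with bounded }\tilde z,\tilde s .
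\]
Fix $i$ and test with $\varphi_\rho(x)=\rho^{\gamma-n}\varphi((x-x_i)/\rho)$, where $0\le\varphi\in C_c^\infty(B_1(0))$ and $\varphi\ne0$. As $\rho\to0$, the right hand side is $O(\rho^{\gamma-1})$ and tends to $0$. The numbers $\langle h_j,\varphi_\rho\rangle$ are bounded uniformly in $j$ and small $\rho$. They tend to $0$ for $j\ne i$ and to a positive limit for $j=i$. So $\langle h_i,u\rangle=0$ for every $i$, which contradicts $u\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{seq}}

\begin{proof}
Since $p<1^*$, we can fix $\theta$ with $n-1<\theta<\frac1{p-1}$. Put $r=\lambda_{k,1}^\theta$ and $K=c(1+r^{p-1})$, so that $K/\lambda_{k,1}\to0$. We now use
\[
\hat f(x,t)=f(x,T_r(\alpha t)),\qquad\Phi(x,t)=\int_0^t\hat f(x,t')\,dt',\qquad P(w)=\int_\Omega\Phi(x,w)\,dx,
\]
and $F=E+P$. Then $|\hat f|+|D_x\hat f|\le K$, and $P$ is even and $K$-Lipschitz on $L^1(\Omega)$. Let $X=\{(w,\mu)\in\Sigma\times\R\,;\ F(w)\le\mu\}$, with the metric of $L^1(\Omega)\times\R$. Below, $k$ is large and constants $C$ depend only on $\Omega$.

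\emph{Step 1: a rigid point.}
All $X^c$ are compact, and $|F-E|\le K$ on $\Sigma$. There is a rigid point $(v,\mu_0)$ with $|\mu_0-\lambda_{k,1}|\le K+1$. Otherwise the odd version of Lemma~\ref{def}, with $\cT=\mathrm{id}$, would map a compact set of genus at least $k$ in $\{E\le\lambda_{k,1}+1\}$ oddly into $\{E\le\lambda_{k,1}-1\}$, contrary to \eqref{lk}.

Lemma~\ref{mult}(i), with $G=\|\cdot\|_1$ and $\pi w=w/\|w\|_1$, gives $\mu_0=F(v)$. Hence $E(v)>2K$. By lower semicontinuity of $E$, the function $t\mapsto F(tw)$ is increasing for $w\in BV(\Omega)$ near $v$ in $L^1(\Omega)$. So Lemma~\ref{mult}(ii) applies too, and
\[
\zeta:=-\Div z=\lambda s-\hat f(x,v)\in\partial E(v),\qquad\lambda=E(v)+\int\hat f(x,v)v\,dx .
\]
In particular $|\lambda-\lambda_{k,1}|\le3K+1$, and $\kappa:=K/\lambda\to0$ uniformly in $\alpha$. We claim that
\begin{equation}\label{sup}
\|v\|_\infty\le C\lambda^{n-1+C\kappa}.
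\end{equation}

\emph{Step 2: outer and inner variations.}
For $\phi\in C_c^1(\R^n)$ and small $|t|$,
\[
\langle\zeta,(1+t\phi)v\rangle\le E((1+t\phi)v)\le\int(1+t\phi)\,d|Dv|+|t|\int|v||D\phi|\,dx,
\]
with equality at $t=0$. Using both signs of $t$ we obtain
\begin{equation}\label{outer}
\Big|\int\phi\,d|Dv|-\lambda\int\phi|v|\,dx\Big|\le\int|v|\big(|D\phi|+K|\phi|\big)\,dx .
\end{equation}

Let $\xi\in C_c^2(\R^n,\R^n)$ be tangent to $\partial\Omega$, let $\psi_t$ be its flow, and put $w_t=w\circ\psi_t^{-1}$ and $\nu_w=Dw/|Dw|$. A change of variables gives, uniformly on bounded sets of $BV(\Omega)$,
\begin{align*}
E(w_t)&=E(w)+t\int(\Div\xi-\nu_w\cdot D\xi\,\nu_w)\,d|Dw|+o(t),\\
P(w_t)&=P(w)+t\int\big(\Phi(x,w)\Div\xi+D_x\Phi(x,w)\cdot\xi\big)\,dx+o(t),\\
\|w_t\|_1&=\|w\|_1+t\int|w|\Div\xi\,dx+o(t).
\end{align*}
If $(w,\mu)\to(v,F(v))$ in $X$, then $E(w)\to E(v)$. So the coefficients of $t$ converge to those for $v$, the first by Reshetnyak's continuity theorem \cite[Thm.~2.39]{AFP}. Normalizing $w_t$ changes $F$ by $-(\lambda+o(1))(\|w_t\|_1-1)$. Altogether, with $\nu=\nu_v$,
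\begin{equation}\label{inner}
F(\pi w_t)=F(w)+t\big(A(\xi)+o(1)\big),
\end{equation}
where
\[
A(\xi)=\int(\Div\xi-\nu\cdot D\xi\,\nu)\,d|Dv|+\int\big((\Phi(x,v)-\lambda|v|)\Div\xi+D_x\Phi(x,v)\cdot\xi\big)\,dx .
\]
Rigidity excludes $A(\xi)<0$, so $A=0$ by linearity. Inserting \eqref{outer} with $\phi=\Div\xi$ yields
\begin{equation}\label{stress}
\int\nu\cdot D\xi\,\nu\,d|Dv|\le\int|v|\big(|D\Div\xi|+2K|\Div\xi|+K|\xi|\big)\,dx .
\end{equation}

\emph{Step 3: monotonicity.}
There is $\rho_0\in(0,1]$ such that every $x_0\in\partial\Omega$ has a $C^3$ chart $y=y(x)$ on $B_{\rho_0}(x_0)$ that maps $\partial\Omega$ into a hyperplane and satisfies $y(x_0)=0$, $Dy(x_0)=I$ and $|Dy-I|\le\frac12$, with uniform bounds on the derivatives. Let $\rho'\le\rho_0$. We consider either $x_0\in\partial\Omega$ with this chart, or a ball $B_{\rho'}(x_0)\subseteq\Omega$ with $y=x-x_0$.

Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Put
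\[
\phi_\rho=\frac1\rho\chi\Big(\frac{|y|}\rho\Big),\qquad m(\rho)=\int\phi_\rho|v|\,dx,\qquad\xi_\rho(y)=\gamma(|y|)y,\quad\gamma(t)=\frac1\rho\int_{1/2}^1\chi\Big(\frac{\sigma t}\rho\Big)d\sigma .
\]
Since $\gamma'\le0$, every unit vector $\nu$ satisfies
\[
\nu\cdot D\xi_\rho\,\nu\ge(t\gamma)'(|y|)=\phi_\rho-\phi_{2\rho}.
\]
For $\rho\le\rho'/64$ the field $\xi=(Dy)^{-1}\xi_\rho(y)$ is tangent to $\partial\Omega$ and supported in $\{|y|\le4\rho\}$. It satisfies $|D^j\xi|\le C\rho^{-j}$ for $j\le2$ and $|D\xi-D\xi_\rho(y)|\le C$. Hence
\[
\nu\cdot D\xi\,\nu\ge\phi:=\phi_\rho-\phi_{2\rho}-C\rho\,\phi_{4\rho}.
\]
Applying \eqref{stress} to $\xi$ and \eqref{outer} to $\phi$, we get
\[
m(\rho)\le m(2\rho)+C\Big(\rho+\frac1{\lambda\rho}+\kappa\Big)m(8\rho).
\]
So $M(\rho)=\max\{m(\rho),m(2\rho),m(4\rho)\}$ satisfies $M(\rho)\le\big(1+C(\rho+\frac1{\lambda\rho}+\kappa)\big)M(2\rho)$. Along doubling radii in $[1/\lambda,1]$ the product of these factors is at most $C\lambda^{C\kappa}$. Since $|y|$ and $|x-x_0|$ are comparable, it follows that
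\begin{equation}\label{mono}
\frac1\rho\int_{B_\rho(x_0)}|v|\,dx\le C\lambda^{C\kappa}\,\frac1{\rho'}\int_{B_{\rho'}(x_0)}|v|\,dx\qquad\text{for }\tfrac1\lambda\le\rho\le\rho' .
\end{equation}
(If $\rho$ is comparable to $\rho'$, this is trivial.)

Now let $x\in\Omega$, let $\bar x$ be a nearest boundary point, and put $\delta=\max\{|x-\bar x|,1/\lambda\}$. If $\delta\ge\rho_0/2$, apply \eqref{mono} at $x$ with radii $1/\lambda$ and $\rho_0/2$. Otherwise apply it at $x$ with radii $1/\lambda$ and $\delta$, a step that is void if $\delta=1/\lambda$. Then use $B_\delta(x)\subseteq B_{2\delta}(\bar x)$ and apply it at $\bar x$ with radii $2\delta$ and $\rho_0$. Since $\|v\|_1=1$, in both cases
\begin{equation}\label{ball}
\int_{B_{1/\lambda}(x)}|v|\,dx\le C\lambda^{-1+C\kappa}.
\end{equation}

\emph{Step 4: proof of \eqref{sup}.}
Let $0<t<\|v\|_\infty$ and $w=R_tv\ne0$. The inequalities $\langle\zeta,T_tv\rangle\le E(T_tv)$ and $\langle\zeta,w\rangle\le E(w)$ add up to an equality by \eqref{coarea}. Hence $E(w)=\langle\zeta,w\rangle\le2\lambda\|w\|_1$. On each open cube $J$ of a grid of cubes of diameter $1/\lambda$, the inequalities of H\"older and Sobolev give
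\[
\|w\|_{L^1(J)}\le C\,|J\cap\{|v|>t\}|^{1/n}\big(|Dw|(J)+\lambda\|w\|_{L^1(J)}\big).
\]
Summing over the grid, we find a cube with $|J\cap\{|v|>t\}|\ge\lambda^{-n}/C$. By \eqref{ball} we get $t\le C\lambda^{n-1+C\kappa}$, which proves \eqref{sup}.

\emph{Step 5: conclusion.}
Since $\theta>n-1$, $\kappa\to0$ and $\lambda/\lambda_{k,1}\to1$, estimate \eqref{sup} gives $\alpha\|v\|_\infty<r$ for all $\alpha\le\alpha_1$ and $k\ge k_0(\alpha_1)$. So $u_{k,\alpha}=\alpha v$ solves \eqref{EL} for the original $f$, with $\lambda_{k,\alpha}=\lambda$.

The functional $\Delta(w)=\frac1\alpha\EP(\alpha w)-P(w)$ is of class $C^1$ on $L^p(\Omega)$, and $\Delta'(v)=0$. As $p<1^*$, the topologies of $L^1(\Omega)$ and $L^p(\Omega)$ agree on bounded subsets of $BV(\Omega)$. Hence $(w,\mu)\mapsto\alpha(w,\mu+\Delta(w))$ is a homeomorphism from $X$ onto the epigraph of \eqref{P} in $L^p(\Omega)\times\R$. Because $\Delta'(v)=0$, it would turn a $\sigma$-deformation at $u_{k,\alpha}$ into a local descent moving $(v,F(v))$. Therefore $u_{k,\alpha}$ is $L^p$-critical, and by symmetry so is $-u_{k,\alpha}$.
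\end{proof}

\end{document}
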